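\documentclass[11pt]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Minimal covers of the prisms and antiprisms]{A short derivation of the minimal covers of the prisms and antiprisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the presentations, due to Hartley, Pellicer and Williams, for the groups of the minimal regular covers of the prisms and antiprisms. One argument handles every member of both families, including the infinite ones, and it also yields the structure of the groups and the genera of the covers.
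\end{abstract}

\section{Introduction}

Every abstract polyhedron has a unique minimal regular cover, whose automorphism group is the monodromy group of the polyhedron \cite{MPW,PW}. Hartley, Pellicer and Williams \cite{HPW} showed that for the $n$-prism and the $n$-antiprism this group is obtained from a Coxeter group by adding one relation, which does not depend on $n$. Their proof uses spanning trees of the flag graph to generate a flag stabilizer. It then reduces the generators by word calculations and finds the core of the stabilizer, with further arguments according to $n$ modulo $4$ or $3$. Related descriptions of monodromy groups as group extensions were later given by Berman, Mixer, Monson, Oliveros and Williams \cite{BMMOW} for pyramids, and by Gleason and Hubard \cite[Theorem B]{GH} for products of polytopes, among them the prisms.

In what follows we prove the presentations of \cite{HPW} without computing a flag stabilizer. Let $t$ be the word that walks once around a lateral face. The extra relation turns out to say that a generator conjugates one particular conjugate of $t$ in a prescribed way. With this, the generators permute three or four conjugates of $t$ and their inverses, and the permutations themselves show that these conjugates commute. The quotient by the subgroup they generate is the octahedral group, and the rest follows from the list of normal subgroups of $S_4$.

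The conjugates of $t$ that we use, their action on flags, and the conjugation formulas (\ref{eq:prism}) and (\ref{eq:anti}) all occur in \cite{HPW}; see in particular \S6 there, where the formulas are deduced after the presentations have been proved. Our contribution is to see that the formulas are equivalent to the extra relations, and to derive everything from them. No result of \cite{HPW} is assumed.

\section{Background}

We use the terminology of \cite{McMS}. The \emph{monodromy group} $\Mon(\mc Q)$ of a polyhedron $\mc Q$ is generated by the permutations $a,b,c$ of its flags that change, respectively, only the vertex, only the edge and only the face. These act on the right, and $g^h$ means $h^{-1}gh$. Symmetries act on the left, and commute with $\Mon(\mc Q)$. We write
\[
[k,q]=\langle a,b,c\mid a^2=b^2=c^2=(ac)^2=(ab)^k=(bc)^q=1\rangle ,
\]
where a relation with exponent $\infty$ is omitted. Both $[4,3]$ and $[3,4]$ are the octahedral group $B_3$ of order $48$, and their words of even length form the rotation group $S_4$.

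A group generated by involutions $a,b,c$ with $ac=ca$ is a \emph{string C-group} if $\langle a,b\rangle\cap\langle b,c\rangle=\langle b\rangle$. These groups are exactly the automorphism groups of regular polyhedra, and the group with its generators determines the polyhedron \cite[\S2E]{McMS}. The monodromy group of a regular polyhedron $\mc P$ is isomorphic to its automorphism group, generator by generator \cite{MPW}. As in \cite{HPW}, $\mc P$ \emph{covers} $\mc Q$ if there is a homomorphism $\Mon(\mc P)\to\Mon(\mc Q)$ that matches the generators.

Throughout, $\mc Q$ is the $n$-prism or the $n$-antiprism, with $3\le n\le\infty$. It has two $n$-gonal \emph{bases} (for the cube and the octahedron, choose two opposite faces). The other faces, and the edges joining the bases, are \emph{lateral}. The lateral faces are $p$-gons and the vertices have degree $q$, where
\[
(p,q)=(4,3)\ \text{ for the prism},\qquad (p,q)=(3,4)\ \text{ for the antiprism}.
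\]
Let $R$ be the rotation by one step about the axis of $\mc Q$. Then $R^p$ has order $m=n/\gcd(p,n)$, and $pm=\lcm(p,n)$. For $n=\infty$ we take a strip of squares or triangles in the plane, with the two remaining half-planes as bases. In that case $R$ is a translation, $m=\infty$, and $\ZZ_m$ means $\ZZ$.

Since $\mc Q$ is orientable, each flag has one of two orientations, and each of $a,b,c$ reverses it. The next fact holds for all polyhedra \cite{MPW,PW}; we include the easy proof for our case.

\begin{proposition}\label{p:mon}
The unique minimal regular cover of $\mc Q$ has automorphism group $\Mon(\mc Q)$.
\end{proposition}

\begin{proof}
An element of $\langle a,b\rangle\cap\langle b,c\rangle$ keeps the face and the vertex of every flag $\Phi$, so it sends $\Phi$ to $\Phi$ or $\Phi b$. By orientation, it is $1$ if its length is even and $b$ if its length is odd. Hence $\Mon(\mc Q)$ is a string C-group. By the definition of covering, its regular polyhedron covers $\mc Q$ and is covered by every regular cover of $\mc Q$.
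\end{proof}

\section{On the Faithfulness of the Flag Action}

The group $[\infty,q]$ acts on the flags of $\mc Q$. In it, put
\[
t=t_0=(ab)^p,\qquad t_1=t^{c},\qquad t_2=t^{cb},\qquad\text{and, if $q=4$,}\quad t_3=t^{cbc}.
\]
Since $a$ and $b$ invert $ab$, and $ac=ca$, we have
\begin{equation}\label{eq:free}
t_0^a=t_0^b=t_0^{-1},\qquad t_1^a=t_1^{-1},\qquad t_0^c=t_1,\qquad t_1^b=t_2 .
\end{equation}
Let $F_0$ be the set of flags containing a base, and put $F_1=F_0c$, $F_2=F_0cb$ and, if $q=4$, $F_3=F_0cbc$. The $2q$ flags at a vertex form a cycle under $b$ and $c$ applied alternately. Exactly two of them, say $\Phi$ and $\Phi b$, lie in $F_0$, and those in $F_i$ are the two at distance $i$ from this pair. So $F_0,\dots,F_{q-1}$ partition the flags. A symmetry that preserves the pair of bases preserves each $F_i$.

\begin{lemma}\label{l:action}
\begin{enumerate}
\item[(i)] The element $t_i$ fixes every flag outside $F_i$, and sends each $\Psi\in F_i$ to $R^{p}\Psi$ or $R^{-p}\Psi$. In particular, $t^m=1$ in $\Mon(\mc Q)$ when $m$ is finite.
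\item[(ii)] In $\Mon(\mc Q)$ we have $t_2^{a}=t_2$ for the prism, and $t_2^{ac}=t_2^{-1}$ for the antiprism.
\end{enumerate}
\end{lemma}

\begin{proof}
The word $ab$ moves a flag one step around its face, and the lateral faces are $p$-gons. This gives (i) for $i=0$, and the other cases follow by conjugation.

For (ii), let $\Psi\in F_2$, so that the edge of $\Psi$ is lateral. For the prism, let $e=a$ and $\epsilon=1$, and let $\sigma$ be the reflection that exchanges the ends of every lateral edge. For the antiprism, let $e=ac$ and $\epsilon=-1$, and let $\sigma$ be the half-turn about the midpoint of the edge of $\Psi$. In both cases $\sigma$ exchanges the bases, $\Psi e=\sigma\Psi$, and $\sigma R\sigma=R^{\epsilon}$. Writing $\Psi t_2=R^{k}\Psi$, we get
\[
\Psi\, e\,t_2\,e=\sigma R^{k}\sigma\Psi=R^{\epsilon k}\Psi=\Psi\,t_2^{\epsilon}.
\]
Moreover, the involution $e$ preserves $F_2$, so $et_2e$ and $t_2^\epsilon$ both fix every flag outside $F_2$.
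\end{proof}

\begin{proposition}\label{p:criterion}
Let $G$ be a quotient of $[pm,q]$ through which the action on flags factors. Suppose that $N=\langle t_0,\dots,t_{q-1}\rangle$ is normal in $G$, and that $t$ commutes with every $t_i$ in $G$. Then $G\to\Mon(\mc Q)$ is an isomorphism, $N\cong\ZZ_m^{\,q}$, and $G/N\cong[p,q]$.
\end{proposition}

\begin{proof}
The centre of $N$ is normal in $G$ and contains $t$, so it contains every $t_i$. Thus $N$ is abelian, and its elements have the form $t_0^{k_0}\cdots t_{q-1}^{k_{q-1}}$. By Lemma \ref{l:action}(i), such an element sends each $\Psi\in F_i$ to $R^{\pm pk_i}\Psi$, so it acts trivially only if every $k_i$ is zero in $\ZZ_m$. Hence $N\cong\ZZ_m^{\,q}$, and $N$ maps isomorphically onto its image $\overline N$ in $\Mon(\mc Q)$.

Since $(ab)^p\in N$, there are surjections
\[
[p,q]\longrightarrow G/N\longrightarrow \Mon(\mc Q)/\overline N ,
\]
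and it remains to show that the kernel $K$ of the composite is trivial. A word representing an element of $K$ acts as an element of $\overline N$, so it keeps every flag in its $\langle R\rangle$-orbit. In particular it preserves orientation and has even length. Therefore $K$ is a normal subgroup of the rotation group $S_4$.

Every nontrivial normal subgroup of $S_4$ contains the Klein four-group of double transpositions, and hence the square of each element of order $4$. So if $K\ne1$, then $K$ contains $(ab)^2$ for the prism, or $(bc)^2$ for the antiprism. But on the prism $(ab)^2$ moves the vertex of a flag in a lateral square to the other base, and on the antiprism $(bc)^2$ moves a flag in a base to a flag in a lateral face. No power of $R$ does either of these things, so $K=1$.
\end{proof}

\section{Prisms}

Here $t=(ab)^4$, and we put $w=(c(ab)^2c(ab)^3)^2$.

\begin{lemma}\label{l:prism}
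In any quotient of $[\infty,3]$, the relation $w=1$ is equivalent to
\begin{equation}\label{eq:prism}
t_2^{a}=t_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $s=cb\cdot a\cdot bc$. Since $b=cb\cdot c\cdot bc$ and $ac=ca$, the elements $s$ and $b$ commute. Also $a\cdot c(ab)^2c=s$ and $(ab)^3a=tb$. Hence
\[
awa=(stb)^2=sts\cdot btb=sts\,t^{-1}.
\]
Conjugation by $cb$ takes $s$ to $a$ and $t$ to $t_2$, so $w$ is conjugate to $t_2^a\,t_2^{-1}$.
\end{proof}

\subsection{Minimal Regular Cover of the $n$-Prism}
Let $G$ be the quotient of $[4m,3]$ by the relation $w=1$. By Lemmas \ref{l:action} and \ref{l:prism}, the action on flags factors through $G$. From (\ref{eq:free}), (\ref{eq:prism}) and $t_2^c=t^{cbc}=t^{bcb}=t_2^{-1}$, we obtain the conjugates $t_i^g$ in $G$:
\[
\begin{array}{c|lll}
g & t_0 & t_1 & t_2\\ \hline
a & t_0^{-1} & t_1^{-1} & t_2\\
b & t_0^{-1} & t_2 & t_1\\
c & t_1 & t_0 & t_2^{-1}
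\end{array}
\]
Thus $\langle t_0,t_1,t_2\rangle$ is normal. Conjugation by $ab$ acts by
\[
t_1\mapsto t_2^{-1}\mapsto t_1^{-1}\mapsto t_2\mapsto t_1,
\]
so $t=(ab)^4$ commutes with $t_1$ and $t_2$. Propositions \ref{p:criterion} and \ref{p:mon} now give the following.

\begin{theorem}\label{t:prism}
For $3\le n\le\infty$, the minimal regular cover of the $n$-prism has as its automorphism group the quotient of $[\lcm(4,n),3]$ by the one relation
\[
(c(ab)^2c(ab)^3)^2=1 .
\]
\end{theorem}

\section{Antiprisms}

Here $t=(ab)^3$, and we put $w=(c(ab)^2cbc(ab)^2)^2$.

\begin{lemma}\label{l:anti}
In any quotient of $[\infty,4]$, the relation $w=1$ is equivalent to
\begin{equation}\label{eq:anti}
t_2^{ac}=t_2^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=cb\cdot ac\cdot bc$. Using $ac=ca$ and $bcbc=cbcb$, we have
\[
a\cdot c(ab)^2cbc(ab)^2\cdot a=cba\cdot bcbc\cdot ababa=cba\cdot cbcb\cdot ababa=st^{-1}.
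\]
So $awa=(st^{-1})^2$. Conjugation by $cb$ takes $s$ to $ac$ and $t$ to $t_2$, so $w$ is conjugate to $(t_2^{ac})^{-1}t_2^{-1}$.
\end{proof}

\subsection{Minimal Regular Cover of the $n$-Antiprism}
Let $G$ be the quotient of $[3m,4]$ by the relation $w=1$. By Lemmas \ref{l:action} and \ref{l:anti}, the action on flags factors through $G$. Since $t_2^c=t_3$, relation (\ref{eq:anti}) says that $t_2^a=t_3^{-1}$. Together with (\ref{eq:free}) and $t_3^b=t^{cbcb}=t^{bcbc}=t_3^{-1}$, this gives the conjugates $t_i^g$ in $G$:
\[
\begin{array}{c|llll}
g & t_0 & t_1 & t_2 & t_3\\ \hline
a & t_0^{-1} & t_1^{-1} & t_3^{-1} & t_2^{-1}\\
b & t_0^{-1} & t_2 & t_1 & t_3^{-1}\\
c & t_1 & t_0 & t_3 & t_2
\end{array}
\]
Thus $\langle t_0,t_1,t_2,t_3\rangle$ is normal. Conjugation by $ab$ acts by
\[
t_1\mapsto t_2^{-1}\mapsto t_3^{-1}\mapsto t_1,
\]
so $t=(ab)^3$ commutes with $t_1$, $t_2$ and $t_3$. Again Propositions \ref{p:criterion} and \ref{p:mon} apply.

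\begin{theorem}\label{t:anti}
For $3\le n\le\infty$, the minimal regular cover of the $n$-antiprism has as its automorphism group the quotient of $[\lcm(3,n),4]$ by the one relation
\[
(c(ab)^2cbc(ab)^2)^2=1 .
\]
\end{theorem}

\section{Topology and Algebraic Structure of the Minimal Covers}

The same proof gives the structure theorems of \cite[\S6]{HPW}.

\begin{theorem}\label{t:structure}
The automorphism group of the minimal regular cover of $\mc Q$ has a normal subgroup $\ZZ_m^{\,q}$ with quotient $B_3$. For finite $n$ the group has order $48m^q$, and the cover lies on a compact orientable surface of genus $2m^3-3m^2+1$ for the prism, and $3m^4-4m^3+1$ for the antiprism.
\end{theorem}

\begin{proof}
The statements about the group come from Proposition \ref{p:criterion}. The cover is orientable because all the defining relators have even length. In $\Mon(\mc Q)$ the elements $bc$ and $ab$ have orders $q$ and $pm$, so the Euler characteristic is
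\[
48m^q\left(\frac1{2q}-\frac14+\frac1{2pm}\right).
\]
This is $6m^2-4m^3$ for the prism and $8m^3-6m^4$ for the antiprism.
\end{proof}

\section{Discussion of Results}

The proof explains where the extra relations come from. Each records a symmetry of $\mc Q$ that reverses a lateral edge: a reflection for the prism, and a half-turn for the antiprism. Each also supplies the only entries of the conjugation table that the Coxeter relations do not. The number $n$ enters only through the order of $R^p$, which is why no division into residue classes is needed, and why the cube, the octahedron and the two infinite strips need no separate treatment. The general theorem of \cite[\S3]{HPW} on generating sets for flag stabilizers is of independent interest, but the presentations do not require it.

By Theorem \ref{t:structure}, the minimal covers are abelian coverings of the cube and the octahedron, branched over the centres of the faces. Jones \cite{Jones} classified the orientably regular coverings of this kind whose covering group is elementary abelian of order prime to $6$, using the homology of the punctured sphere. In that approach the covering group is abelian by hypothesis, whereas here its commutativity is forced by a single relation.

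\end{document}
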